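\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hR}{\widehat{\RR}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}
\title{Optimal Rates for the Statistics of Apollonian Gaskets}
\author{Claude}
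\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang showed that the centers of the circles of radius greater than $e^{-t}$ in an Apollonian gasket have a limiting pair correlation and a limiting nearest neighbor spacing. We prove that both converge at the rate $e^{-(\delta-1-\ep)t}$, where $\delta$ is the dimension of the gasket. The exponent $\delta-1$ is the best possible in an estimate that is uniform in the region. For the pair correlation, our estimate covers all distances below the macroscopic scale. We also prove that the limiting nearest neighbor spacing is continuously differentiable, and that there are $cT^\delta+O(T^{1+\ep})$ circles of curvature less than $T$. The new input is an $L^2$ bound for expanding horospheres, obtained by induction on scales.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Introduction to the problem and statement of results}
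Take four mutually tangent circles, one enclosing the other three, and keep inscribing a circle in every curvilinear triangle that appears. The result is an Apollonian gasket $\cP$. We assume that the bounding circle is the unit circle. Let $\cP_t$ consist of the other circles of $\cP$ with radius greater than $e^{-t}$, let $\cC_t$ be the set of their centers, and put $N(E,t)=\#(\cC_t\cap E)$. Oh and Shah \cite{OS} found a finite measure $v$ on $\overline{\cP}$ such that $e^{-\delta t}N(E,t)\to v(E)$ for open sets $E$ with piecewise smooth boundary. Here $\delta=1.3056\ldots$ is the Hausdorff dimension of $\overline\cP$ \cite{Mc}.

The fine structure of $\cC_t$ is measured by the pair correlation and the nearest neighbor spacing,
\begin{align*}
P_{E,t}(\xi)&=\frac{\#\{(p,q)\in(\cC_t\cap E)^2:\ 0<e^t|p-q|<\xi\}}{2N(E,t)},\\
Q_{E,t}(\xi)&=\frac{\#\{p\in\cC_t\cap E:\ 0<e^t|p-q|<\xi\text{ for some }q\in\cC_t\}}{N(E,t)}.
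\end{align*}
Zhang \cite[Theorems 1.3 and 1.4]{Zh} proved that, for fixed $\xi$ and $E$, these converge to limits $P(\xi)$ and $Q(\xi)$ that do not depend on $E$. He showed that $P$ is $C^1$ and that $Q$ is continuous. His proof gives no rate, and he left open whether $Q$ is differentiable \cite[Remark 1]{Zh}. In this paper we find the rate and settle that question.

Call a bounded Borel set \emph{$A$-regular} if, for every $0<r\le1$, its boundary can be covered by $A/r$ discs of radius $r$. We always take $E\subset\{|z|<2\}$. This costs nothing, since all centers lie in the unit disc. In particular the whole plane and the regions of \cite{Zh} are included.

\begin{thm}[pair correlation]\label{pairthm}
Let $\ep>0$, and let $E$ be $A$-regular with $v(E)\ge1/A$. For $t\ge t_0(\cP,A)$ and all $1\le\xi\le e^t$,
\[
P_{E,t}(\xi)=P(\xi)+O\big(\xi^{\delta}(\xi e^{-t})^{\delta-1-\ep}\big).
\]
The implied constant depends only on $\cP$, $A$ and $\ep$. Moreover $P(\xi)\sim c_\infty\xi^\delta$ as $\xi\to\infty$, for some $c_\infty>0$. Hence $P_{E,t}(\xi)\sim c_\infty\xi^\delta$ whenever $\xi\to\infty$ and $\xi=o(e^t)$.
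\end{thm}

\begin{thm}[nearest neighbor spacing]\label{nearthm}
For $E$ and $t$ as above, and uniformly for $\xi$ in any bounded interval,
\[
Q_{E,t}(\xi)=Q(\xi)+O\big(e^{-(\delta-1-\ep)t}\big).
\]
The function $Q$ is continuously differentiable on $(0,\infty)$.
\end{thm}

Both statistics are normalized by $N(E,t)$, so we need an equally precise count of circles. The best previous error term for the count, with $E$ the whole plane, is $O(e^{(\delta+1)t/2}t^{1/4})$, due to Edwards \cite{Ed}. We lower the exponent from $(\delta+1)/2=1.152\ldots$ to $1+\ep$.

\begin{thm}[counting circles]\label{countthm}
If $E$ is $A$-regular and $t\ge0$, then
\[
N(E,t)=v(E)e^{\delta t}+O_{\cP,A,\ep}\big(e^{(1+\ep)t}\big).
\]
\end{thm}

Apart from the $\ep$, none of these estimates can be improved.

\begin{thm}[optimality]\label{optthm}
There are $A,\xi_0,c_0>0$ such that the following hold for all large $t$ and all $\xi_0\le\xi\le c_0e^t$. The suprema are over open $A$-regular sets with smooth boundary and $v(E)\ge1/A$.
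\begin{gather*}
\sup_E|P_{E,t}(\xi)-P(\xi)|\gg\xi^\delta(\xi e^{-t})^{\delta-1},\qquad
\sup_E|Q_{E,t}(\xi)-Q(\xi)|\gg_\xi e^{-(\delta-1)t},\\
\sup_E|N(E,t)-v(E)e^{\delta t}|\gg e^t .
\end{gather*}
\end{thm}

\begin{remark}
The sets that prove Theorem \ref{optthm} vary with $t$. We do not know whether a single fixed region, such as the whole plane, admits a smaller error. We also do not treat the direction-dependent moments of \cite[Theorem 1.5]{Zh}.
\end{remark}

\subsection{An overview of the method}
Put $T=e^t$. Each statistic reduces to counting elements $\gamma$ of the symmetry group according to $\gamma\infty$, $\gamma^{-1}\infty$ and the lower left entry of $\gamma$. We split the sharp cutoff on that entry into dyadic frequencies $L\le T^{\delta-1+\ep}$. The frequencies $L\le T^\ep$ give the main term, by the mixing theorem of Edwards and Oh \cite{EO} and the spectral gap of Kelmer, Kontorovich and Lutsko \cite{KKL}.

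For the higher frequencies we use no spectral theory. The contribution of frequency $L$ is an inner product of two thickened pieces of horospheres. By Cauchy--Schwarz it is at most about $TL$ times an $L^2$ energy. Bounding the energy by $O(1)$ would recover the exponent $(\delta+1)/2$. Instead we cut the horospheres down to a neighborhood of the gasket of area about $1/L$, and prove that the energy is then $O(L^{-1+\ep})$.

The off-diagonal terms of the energy measure how much of the gasket lies near the isometric circles of the group. We bound them by two inequalities. One says that a thin neighborhood of a circle fills a small part of a thicker one. The other comes from separating high and low frequencies. Together they give an induction on scales, which closes because $\delta<\sqrt2$.

Several ingredients have well-known ancestors. Horospheres were used to count circles in \cite{KO,OS}. The gain from localizing to the limit set is the volume bound in the fractal uncertainty principle of Dyatlov and Zahl \cite{DZ}. The cancellation in Lemma \ref{osc} comes from the non-integrability exploited by Dolgopyat \cite{Do}. The frequency splitting in Proposition \ref{energy} is modeled on the high-low method of Guth, Solomon and Wang \cite{GSW}.

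\subsection{A historical note}
Kontorovich and Oh \cite{KO} proved that the number of circles of curvature less than $T$ is asymptotic to $cT^\delta$. Power savings were found by Lee and Oh \cite{LO} and by Vinogradov \cite{Vi}, and for circles in a region by Pan \cite{Pa}. Kontorovich and Lutsko \cite{KL}, together with \cite{KKL}, reached the error exponent $(3\delta+2)/5=1.183\ldots$, and reached the exponent $1$ for a smoothed count. Edwards \cite{Ed} obtained $(\delta+1)/2$, and $(\delta+2)/3=1.101\ldots$ in mean square. His theorem applies to all bounded Kleinian circle packings, while ours uses the numerical value of $\delta$.

The statistics $P_{E,t}$ and $Q_{E,t}$ were first studied numerically in \cite{CJKMZ}. Lutsko \cite{Lu} proved limit theorems of the same kind as \cite{Zh} for orbits of geometrically finite groups, also without rates. Rates are known for the pair correlation of angles in hyperbolic lattices \cite{RS}. We know of no earlier rate for $P_{E,t}$ or $Q_{E,t}$.

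\subsection{The structure of the paper}
Section \ref{hyp} introduces coordinates and the Apollonian group. Section \ref{setup} parametrizes the circles and states a counting theorem for group elements. Section \ref{conf} collects estimates on conformal measures and cusps. The energy bound is proved in Section \ref{sec:energy}, and the counting theorem in Section \ref{equi}. Section \ref{pairnear} deduces Theorems \ref{pairthm}--\ref{optthm}.

\subsection{Notation}
Throughout, $\ep>0$ is small and
\[
\alpha=\delta-1,\qquad\beta=2-\delta .
\]
The inequality $\delta<\sqrt2$ is equivalent to each of $2\alpha^2<\beta^2$ and $\alpha\delta<\beta$. We write $B(z,r)$ for an open disc, $|X|$ for the area of $X\subset\CC$, and $X(r)$ for its $r$-neighborhood. A smooth real function on $\CC$ is \emph{tame} if it and each of its derivatives are $O(1)$. The letter $K$ denotes a constant at least $1$. Implied constants may depend on $\cP$, $A$, $K$, $\ep$, the bounds for tame functions and fixed bump functions. A term $O(\ep)$ in an exponent has an absolute constant. Dyadic sums run over powers of $2$.

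\section{Hyperbolic 3-space and the Apollonian group}\label{hyp}
\subsection{Coordinates}
The group $G=PSL(2,\CC)$ acts on $\HH^3=\{z+r\jj:z\in\CC,\ r>0\}$. For $x,w\in\CC$, $y\in\CC^\times$ and $T>0$, put
\[
n_x=\mat{1&x\\0&1},\quad \bar n_w=\mat{1&0\\w&1},\quad a_y=\mat{y^{1/2}&0\\0&y^{-1/2}},\quad J_T=\mat{0&-T^{-1/2}\\T^{1/2}&0}.
\]
Almost every element of $G$ is uniquely $n_x\bar n_wa_y$, and $dx\,dw\,d\log|y|\,d\arg y/2\pi$ is a Haar measure. The quotient of $G$ by $\{a_y:|y|=1\}$ is the unit tangent bundle. Right multiplication by $a_{1/T}$ is the geodesic flow for time $\log T$, toward the endpoint $x$. Right multiplication by $J_1$ reverses direction, and $J_T=a_{1/T}J_1$.

Let $\gamma\in G$ have bottom row $(c,d)$. With $\zeta=cx+d$, so that $\gamma'(x)=\zeta^{-2}$, we have
\begin{equation}\label{action}
\gamma n_x\bar n_wa_y=n_{\gamma x}\,\bar n_{c\zeta+w\zeta^2}\,a_{y/\zeta^2}.
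\end{equation}
If $c\ne0$, put $\gamma^+=\gamma\infty$ and $\gamma^-=\gamma^{-1}\infty$. Then
\begin{equation}\label{pole}
\gamma z=\gamma^+-\frac1{c^2(z-\gamma^-)},\qquad \gamma(\gamma^-+\jj)=\gamma^++|c|^{-2}\jj .
\end{equation}
In a sum over $\gamma$, the letter $c$ always denotes the lower left entry of $\gamma$.

\subsection{The group}
The gasket $\cP$ is a M\"obius image of the strip packing $\cP_0$, which is generated by $\hR$, $\hR+i$ and the circles of radius $1/2$ centered at $i/2$ and $1+i/2$. The four circles dual to this quadruple are
\begin{equation}\label{dual}
\Re z=0,\qquad \Re z=1,\qquad |z-\tfrac12|=\tfrac12,\qquad |z-\tfrac12-i|=\tfrac12 .
\end{equation}
Let $\mathcal A$ be the group generated by the reflections in the corresponding circles for $\cP$, and let $\Gamma=\mathcal A\cap G$. Then $\Gamma$ is torsion-free and geometrically finite, its cusps have rank one, and its limit set is $\Lambda=\overline\cP$. The full symmetry group of $\cP$ is $\widetilde\Gamma=\mathcal A\rtimes S_4$; see \cite{GLMWY}.

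By \cite[Theorem 1]{KKL}, the only $L^2$ eigenvalue of the Laplacian on $\widetilde\Gamma\bs\HH^3$ is $\delta(2-\delta)$. We need a version for $\Gamma$.

\begin{lem}\label{gap}
The only eigenvalue less than $1$ on $\Gamma\bs\HH^3$ is $\delta(2-\delta)$.
\end{lem}
\begin{proof}
It suffices to show that every eigenfunction $u$ with eigenvalue less than $1$ is $\widetilde\Gamma$-invariant. We work with $\cP_0$. Let $\mathcal D$ be the polyhedron bounded by the planes over \eqref{dual}. The part of $u$ that is odd under $\mathcal A/\Gamma$ vanishes on $\partial\mathcal D$. If it were nonzero, its extension by zero from $\mathcal D$ to $\HH^3$ would have Rayleigh quotient less than $1$, which is impossible. So $u$ is $\mathcal A$-invariant.

The reflection $R(z)=\bar z+i$ is a transposition in $S_4$, and $u-u\circ R$ vanishes on the plane $\Im z=1/2$. Restrict this function to $\mathcal D\cap\{\Im z<1/2\}$, and extend it by zero to the polyhedron bounded by the first three planes. That polyhedron is a union of complete geodesics perpendicular to the plane over $\RR$. Along them the volume element is $\cosh^2s\,ds$, and
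\[
\int|F'|^2\cosh^2s\,ds=\int|(F\cosh s)'|^2ds+\int|F|^2\cosh^2s\,ds
\]
for $F\in H^1(\RR,\cosh^2s\,ds)$. So a nonzero function again has Rayleigh quotient at least $1$. Thus $R$ acts trivially on the eigenspace, and so do its conjugates, which generate $S_4$.
\end{proof}

\subsection{Frames}
Let $\{\nu_p\}_{p\in\HH^3}$ be the Patterson--Sullivan density of $\Gamma$. Being unique up to a scalar, it is $\widetilde\Gamma$-invariant. We regard $g\in G$ as a frame from which to view the gasket, and put
\begin{gather*}
\Lambda^g=g^{-1}\Lambda,\qquad d\nu^g(x)=(1+|x|^2)^\delta\,d(g^{-1}_*\nu_{g\jj})(x),\\
m(g)=\#\{\gamma\in\Gamma:\ d(g\jj,\gamma g\jj)\le1\}.
\end{gather*}
By a covering argument, a ball of bounded radius contains $O(m(g))$ points of $\Gamma g\jj$, and $m(g)\asymp m(g')$ when $d(g\jj,g'\jj)\ll1$.

Call $g$ \emph{admissible} if $\Lambda^g$ has chordal diameter at least $1/K$. Then $g\jj$ is at bounded distance from the convex hull of $\Lambda$. The magnified frame $g_{z,r}=gn_za_r$ satisfies
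\[
\Lambda^{g_{z,r}}=(\Lambda^g-z)/r,\qquad \nu^{g_{z,r}}(X)=r^{-\delta}\nu^g(z+rX).
\]
If $g$ is admissible, $|z|,r\ll1$ and $z\in\Lambda^g(O(r))$, then $g_{z,r}$ is admissible with a larger constant. Replacing $g_1,g_2$ by $(g_1)_{z,r},(g_2)_{z',r'}$ changes the data of an element $\gamma\in g_1^{-1}\Gamma g_2$ by
\begin{equation}\label{zoom}
(\gamma^+,\ \gamma^-,\ |c|^2)\longmapsto\big((\gamma^+-z)/r,\ (\gamma^--z')/r',\ rr'|c|^2\big).
\end{equation}

\section{Setup of the problem}\label{setup}
Let $\cG=\{\gamma\in G:\gamma\cP_0=\cP\}$. This is a finite union of cosets $\Gamma g$, and they all give the same set $\Lambda_0=\Lambda^g$ and the same measure $\nu_0=\nu^g$. For a circle $C\in\cP_0$ with center $p$ and radius $r$, define
\[
\kappa_C(z)=\frac{|z-p|^2-r^2}{r},\qquad I_C=\frac{\Im p}{r}.
\]
For $C=\hR+i$, put $\kappa_C=2(1-\Im z)$ and $I_C=1$. Put $\kappa_0=2\Im z$. By \eqref{pole}, the signed curvatures of $\gamma\hR$ and $\gamma C$ are $|c|^2\kappa_0(\gamma^-)$ and $|c|^2\kappa_C(\gamma^-)$. The point $\gamma^+$ lies on $\gamma\hR$.

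Every circle of $\cP$ is $\gamma\hR$ for some $\gamma\in\cG$, unique up to right multiplication by $PSL(2,\ZZ)$. Let $\cF$ be the part $\Im z\le2$ of the standard fundamental domain of $PSL(2,\ZZ)$, with half of its boundary removed as usual. Apart from finitely many exceptions on each side,
\[
\gamma\mapsto\gamma\hR\quad\text{is a bijection from}\quad\{\gamma\in\cG:\gamma^-\in\cF\}\quad\text{to}\quad\cP .
\]
Indeed, only finitely many $\gamma$ have $\gamma^-$ at an elliptic point of $\cF$, because $\infty\notin\Lambda$. And if $\Im\gamma^->2$, then $\gamma(\hR+i)$ is the bounding circle and $\gamma\hR$ has radius greater than $1/2$. On $\cF$ we have $\sqrt3\le\kappa_0\le4$, so $|c|^2\ge1/4$ when $\gamma^-\in\cF$.

Two disjoint discs of radii $r,r'$ have centers at distance $(r^2+r'^2+2Irr')^{1/2}$, where the inversive distance $I$ is M\"obius invariant. For the pair $\hR,C$ it is $I_C$. Put $T=e^t$ and
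\[
s_\gamma=\frac{|c|^2\kappa_0(\gamma^-)}{T},\qquad \rho_C=\frac{\kappa_C}{\kappa_0},\qquad \ell_C=\big(1+2I_C\rho_C^{-1}+\rho_C^{-2}\big)^{1/2}.
\]
Then $\gamma\hR\in\cP_t$ if and only if $s_\gamma<1$. The circle $\gamma C$ lies in $\cP_t$ and has center within $\xi/T$ of the center of $\gamma\hR$ if and only if
\begin{equation}\label{neighbor}
\rho_C>0,\qquad \ell_C/\xi<s_\gamma<1/\rho_C ,
\end{equation}
where the functions are evaluated at $\gamma^-$. So our statistics are determined by the distribution of $(\gamma^+,\gamma^-,|c|^2)$. This distribution is given by the next theorem, which we prove in Sections \ref{conf}--\ref{equi}.

\begin{thm}\label{main}
There is $c_\Gamma>0$ with the following property. Let $g_1,g_2$ be admissible, let $E_1,E_2\subset B(0,K)$ be $K$-regular, and let $\phi$ be tame. For $T\ge1/K$,
\begin{multline*}
\#\{\gamma\in g_1^{-1}\Gamma g_2:\ \gamma^+\in E_1,\ \gamma^-\in E_2,\ K^{-1}\le|c|^2\le Te^{\phi(\gamma^-)}\}\\
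=c_\Gamma T^\delta\,\nu^{g_1}(E_1)\int_{E_2}e^{\delta\phi}\,d\nu^{g_2}+O\big(\sqrt{m(g_1)m(g_2)}\;T^{1+\ep}\big).
\end{multline*}
\end{thm}

Since $T$ can be varied slightly, the same formula holds with a strict upper bound on $|c|^2$. The main term is compatible with \eqref{zoom}.

\section{Conformal measures}\label{conf}
\subsection{Covering estimates}
We use the standard description of rank one cusps \cite{Bo}. There is a $\Gamma$-invariant family of disjoint open horoballs, based at the parabolic points, with three properties.
\begin{itemize}
\item Outside the horoballs, a bounded neighborhood of the convex hull is compact modulo $\Gamma$.
\item Inside a horoball, the convex hull stays at bounded distance from a plane.
\item We have $m(g)\asymp e^s$ if $g\jj$ is at depth $s$ in a horoball, and $m(g)\asymp1$ if $g\jj$ is in no horoball.
\end{itemize}
For a horoball with base point $\zeta$ and Euclidean diameter $h$, the signed depth of $z+r\jj$ is the logarithm of $hr/(|z-\zeta|^2+r^2)$.

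\begin{lem}\label{cover}
Let $g$ be admissible, $|z|\le K$ and $0<r\le R\le K$.
\begin{enumerate}
\item[(i)] $\nu^g(B(z,r))\ll r^\delta$.
\item[(ii)] The set $\Lambda^g\cap B(z,R)$ can be covered by $O((R/r)^\delta)$ discs of radius $r$. Hence $|\Lambda^g(Kr)\cap B(z,R)|\ll R^2(r/R)^\beta$.
\item[(iii)] Let $r\le1$, let $Z\subset B(0,K)$ be $r$-separated, and let $\mathcal N_h$ be the least number of discs of radius $h$ that cover $Z$. Then
\[
\sum_{z\in Z}m(g_{z,r})^{1/2}\ll m(g)^{1/2}\sum_{\substack{r\le h\le1\\ h\text{ dyadic}}}\frac hr\,\mathcal N_h .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Since $\delta$ exceeds the rank of the cusps, $\nu_\jj(B(z,r))\ll r^\delta$ for all discs \cite[Section 7]{Su}, \cite{SV}. Summing over dyadic annuli about $z$ gives
\[
|\nu_{z+r\jj}|\asymp\int\Big(\frac r{|x-z|^2+r^2}\Big)^\delta d\nu_\jj(x)\ll1
\]
on all of $\HH^3$. Therefore $\nu^g(B(z,r))=r^\delta\nu^{g_{z,r}}(B(0,1))\ll r^\delta$.

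For the rest, we view the horoballs in the frame $g$. Call one \emph{large} if its diameter exceeds $1$ or it is based at $\infty$. By disjointness, $O(1)$ large horoballs meet the region $\{|z|\le K,\ r\le1\}$. Also, the base points of horoballs with diameter in $(h/2,h]$ are $h/2$-separated.

(ii) After magnifying, we may take $B(z,R)=B(0,1)$. Let $Z\subset\Lambda^g\cap B(0,1)$ be $r$-separated. If $z\in\Lambda^g$ is bounded and $z+r\jj$ is in no horoball, then $g_{z,r}$ lies in a fixed compact set modulo $\Gamma$, so $\nu^g(B(z,r/4))\gg r^\delta$. By (i), there are $O(r^{-\delta})$ such points in $Z$.

The same argument applies to the highest point of a horoball. So $O(h^{-\delta})$ horoballs with diameter in $(h/2,h]$, $h\le1$, lie near the unit disc. Each contains $O(h/r)$ of the points $z+r\jj$, and none if $h<r$. The sum over dyadic $h$ is $O(r^{-\delta})$, as $\delta>1$. Finally, the $z\in Z$ for which $z+r\jj$ lies in a given large horoball are within $O(r)$ of a circle or line. There are $O(1/r)$ of them.

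(iii) Points $z+r\jj$ outside the horoballs contribute $O(\#Z)$, which is acceptable. For the others we use
\[
\sum_{z\in Z,\ |z-\zeta|\le s}\frac{s}{|z-\zeta|+r}\ll\frac{s^2}{r^2}\qquad(s\ge r).
\]
Taking $s=\sqrt{hr}$, we see that a horoball with diameter in $(h/2,h]$ contributes $O(h/r)$. At most $O(\mathcal N_h)$ such horoballs contribute. In a large horoball, comparing the depths of $z+r\jj$ and $\jj$ gives
\[
m(g_{z,r})^{1/2}\ll m(g)^{1/2}\Big(1+\frac{\sqrt r}{|z-\zeta|+r}\Big),
\]
where the fraction is omitted if $\zeta=\infty$. Taking $s=\sqrt r$ bounds the contribution by $O(m(g)^{1/2}(\#Z+1/r))$.
\end{proof}

By (i), a set that is covered by $O(1/r)$ discs of radius $r$ for every small $r$ is $\nu^g$-null. This applies to bounded parts of real algebraic curves. For curves of bounded degree, the number of discs needed is uniformly $O(1/r)$ \cite{Wo}.

\begin{lem}\label{trivial}
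Let $g_1,g_2$ be admissible and $T\gg1$. The elements $\gamma\in g_1^{-1}\Gamma g_2$ with $|\gamma^\pm|\le K$ and $|c|^2\asymp T$ satisfy $\gamma^+\in\Lambda^{g_1}(O(1/T))$ and $\gamma^-\in\Lambda^{g_2}(O(1/T))$. Their number is $O(\sqrt{m(g_1)m(g_2)}\,T^\delta)$.
\end{lem}
\begin{proof}
Some $u\in\Lambda^{g_2}$ has $|u-\gamma^-|\gg1$. By \eqref{pole}, the point $\gamma u\in\Lambda^{g_1}$ is within $O(1/T)$ of $\gamma^+$, and $\gamma\jj$ is at bounded distance from $\gamma^++T^{-1}\jj$. By Lemma \ref{cover}(ii), the points $\gamma\jj$ lie in $O(T^\delta)$ balls of bounded radius. Each ball contains $O(m(g_2))$ of them. Now apply the same argument to $\gamma^{-1}$.
\end{proof}

\subsection{Mixing}
Let $m^{\rm BR}$ be the Burger--Roblin measure whose Patterson--Sullivan factor sits at the forward endpoint. In any frame $g$ it is given by
\begin{equation}\label{BR}
dm^{\rm BR}(gn_x\bar n_wa_y)=|y|^{\beta}\,d\nu^g(x)\,dw\,d\log|y|\,\frac{d\arg y}{2\pi}.
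\end{equation}
The mixing rate in \cite[Theorem 1.1]{EO} is $\min(\delta-s_1,1)$, and $s_1=1$ by Lemma \ref{gap}. That theorem therefore takes the following form, which defines $c_\Gamma$.

\begin{thm}[Edwards--Oh]\label{mixing}
There are $c_\Gamma>0$ and an $L^2$ Sobolev norm $\mathcal S$ of fixed order such that, for smooth compactly supported $\Psi_1,\Psi_2$ on the unit tangent bundle of $\Gamma\bs\HH^3$ and large $T$,
\[
\int_{\Gamma\bs G}\Psi_1(h)\Psi_2(hJ_T)\,dh=\delta c_\Gamma T^{-\beta}m^{\rm BR}(\Psi_1)m^{\rm BR}(\Psi_2)+O\big(T^{-1+\ep}\mathcal S(\Psi_1)\mathcal S(\Psi_2)\big).
\]
The implied constant does not depend on the supports.
\end{thm}

\section{The energy of expanding horospheres}\label{sec:energy}
Fix an admissible frame $g$ and a tame function $\phi$. Given real functions $f,b\in C_c^\infty(\CC)$ and $k\in C_c^\infty(\RR)$, and given $W\ge1$, define
\begin{equation}\label{Psi}
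\begin{gathered}
\Phi(n_x\bar n_wa_y)=f(x)\,W^{-1}b(w/W)\,k(\tau),\qquad \tau=\log|y|+\phi(x),\\
\Psi(h)=\sum_{\gamma\in\Gamma}\Phi(g^{-1}\gamma h).
\end{gathered}
\end{equation}
This is a piece of horosphere with weight $f$, thickened by $W$ in the stable direction. We want to bound $\|\Psi\|$, the norm in $L^2(\Gamma\bs G)$.

In this section we conjugate by $g$. Thus $\Gamma,\Lambda,m$ stand for $g^{-1}\Gamma g,\Lambda^g,m(g)$. All estimates are uniform in $g$. By \eqref{action}, an element $\gamma$ shifts $\tau$ by
\[
\sigma_\gamma(x)=\log|\gamma'(x)|+\phi(\gamma x)-\phi(x).
\]
Unfolding gives
\begin{equation}\label{unfold}
\|\Psi\|^2=\sum_{\gamma\in\Gamma}\int f(x)f(\gamma x)\,\Theta_\gamma(x)\,\tilde k(\sigma_\gamma(x))\,dx,
\end{equation}
where $\Theta_\gamma(x)=\int b(w)b(c\zeta/W+w\zeta^2)\,dw$ and $\tilde k(\sigma)=\int k(\tau)k(\tau+\sigma)\,d\tau$.

\subsection{Neighborhoods of isometric circles}
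For $W,L\ge1$ and $0<r\le1$, put
\begin{gather*}
S_\gamma(L,r)=\{x\in\Lambda(Kr):\ |x|,|\gamma x|\le K,\ |\sigma_\gamma(x)|\le K/L\},\\
\cE(W,L)=\sum_{\gamma\in\Gamma,\ |c|\le KW}\big|S_\gamma\big(L,\tfrac1{WL}\big)\big| .
\end{gather*}
When $\phi=0$, the curve $\sigma_\gamma=0$ is the isometric circle of $\gamma$. In an inequality involving $S_\gamma$ or $\cE$, we allow the constant $K$ on the right to be larger than the one on the left.

On $S_\gamma$ we have $|\zeta|\asymp1$. If $|c|\ll1$ and $S_\gamma$ is nonempty, then $\gamma$ moves $\jj$ a bounded distance, by \eqref{action}. There are $O(m)$ such $\gamma$. If $|c|\ge1$, write $\zeta=e^{-s/2+i\theta}$. Then
\begin{equation}\label{polar}
x=\gamma^-+\frac\zeta c,\qquad \gamma x=\gamma^+-\frac1{c\zeta},\qquad \sigma_\gamma=s+\phi(\gamma x)-\phi(x).
\end{equation}
Hence $|S_\gamma|\ll|c|^{-2}$, and $\gamma^\pm$ are bounded if $S_\gamma$ is nonempty. By Lemma \ref{trivial}, the $\gamma$ for which $S_\gamma$ is nonempty satisfy
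\begin{equation}\label{crude}
\sum_{|c|\ll W}\min(1,|c|^{-2})\ll mW^{2\alpha}.
\end{equation}
For bounded $s$, all derivatives of $\phi(\gamma x)-\phi(x)$ in $(s,\theta)$ are $O(1/|c|)$. So there is a constant $R_0$ such that, for $|c|\ge R_0$, we can use $(\sigma_\gamma,\theta)$ as coordinates on the annulus in question. In these coordinates $dx$ is $|c|^{-2}d\sigma\,d\theta$ times a density that is $\asymp1$ and has bounded derivatives.

\begin{lem}\label{thin}
Let $R,L\ge1$.
\begin{enumerate}
\item[(i)] If $|c|\ll R$ and $r\le\frac1{RL}$, then $|S_\gamma(L,r)|\ll(rRL)^\beta\,|S_\gamma(L,\frac1{RL})|$.
\item[(ii)] If $R_0\le|c|\asymp R$ and $1\le L'\le L$, then $|S_\gamma(L,\frac1{RL})|\ll\frac{L'}L\,|S_\gamma(L',\frac1{RL'})|$.
\end{enumerate}
\end{lem}
\begin{proof}
Cover the set on the left by discs centered in it, with bounded overlap. Take the radius to be a small multiple of $1/RL$ in (i), and of $1/RL'$ in (ii). On these discs $|\zeta|\asymp1$ and $|\nabla\sigma_\gamma|\ll R$, so they lie in the set on the right. In (i), the set on the left fills a proportion $O((rRL)^\beta)$ of each disc, by Lemma \ref{cover}(ii). In (ii), $\theta$ varies by $O(1/L')$ on a disc. The part where $|\sigma_\gamma|\le K/L$ thus has area $O(1/R^2LL')$, a proportion $O(L'/L)$.
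\end{proof}

\subsection{High frequencies}
If $k$ oscillates, the terms of \eqref{unfold} with large $c$ are negligible, however large $W$ is.

\begin{lem}\label{osc}
Let $1\le Y\le W$ and $L\ge1$, and fix $b$ and an integer $M$. Suppose that $f$ is supported in $B(0,K)\cap\Lambda(K/YL)$, and that its derivatives of order $j\ge0$ are $O((YL)^j)$. Suppose that $k$ is supported in $[-K/L,K/L]$, that $|k|\ll L^{1/2}$, and that its moments of order less than $M$ vanish. Then
\[
\|\Psi\|^2\ll_M\cE(YL^\ep,L^{1-\ep})+mL^{-\ep M}W^{2\alpha}.
\]
\end{lem}
\begin{proof}
The function $\tilde k$ is bounded, is supported in $|\sigma|\le2K/L$, and has the same vanishing moments. So the terms of \eqref{unfold} with $|c|\le\max(R_0,YL^\ep)$ contribute $O(\cE(YL^\ep,L^{1-\ep}))$.

The other terms vanish unless $|c|\ll W$. Write such a term in the coordinates $(\sigma,\theta)$. By \eqref{polar}, the $M$th derivative in $\sigma$ of the factor multiplying $\tilde k(\sigma)$ is $O(|c|^{-2}(1+YL/|c|)^M)$. Taylor's theorem and the vanishing moments bound the term by
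\[
|c|^{-2}\big(L^{-1}+Y/|c|\big)^M\ll|c|^{-2}L^{-\ep M}.
\]
Now sum using \eqref{crude}.
\end{proof}

Below, a \emph{cutoff at scale $r$} is a function $\chi$ that equals $1$ on $\Lambda(Kr)$, is supported in $\Lambda(3Kr)$, and has derivatives of order $j$ of size $O(r^{-j})$, for a suitable $K$. We also fix $\psi\in C_c^\infty(\RR)$ with integral $1$ whose moments of orders $1,\dots,2M$ vanish, and put $\psi_L(\tau)=L\psi(L\tau)$.

\subsection{Induction on scales}
\begin{prop}\label{energy}
For all $W,L\ge1$ we have $\cE(W,L)\ll mL^\ep\cB(W,L)$, where
\[
\cB(W,L)=(WL)^{-\beta}+L^{-1}+W^{2\alpha}L^{-1-\beta}.
\]
\end{prop}
\begin{proof}
Call $\omega\in[0,2]$ \emph{valid} if $\cE(W,L)\ll mL^\omega\cB(W,L)$ for every choice of $K$. By \eqref{crude}, $1+\beta$ is valid. Put $q=2\alpha^2/\beta^2<1$. We show that if $\omega$ is valid and $\ep$ is small, then the bound also holds with the exponent
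\begin{equation}\label{better}
\max\big((1-\ep)\omega,\ q\omega+O(\ep)\big).
\end{equation}
This forces the infimum of the valid exponents to be $0$. We may assume that $L$ is large.

\emph{Step 1: small $W$.} Suppose that $W\le L^{\beta/2\alpha}$. The terms of $\cE(W,L)$ with $|c|<R_0$ contribute $O(m(WL)^{-\beta})$, by Lemma \ref{cover}(ii). Group the others into ranges $|c|\asymp R$, with $1\le R\le W$ dyadic, and put $L_R=R^{2\alpha/\beta}\le L$. Since $2\alpha^2<\beta^2$, we have $\cB(R,L_R)\asymp1/L_R$. The two parts of Lemma \ref{thin} give
\begin{equation}\label{step1}
\begin{aligned}
\cE(W,L)&\ll m(WL)^{-\beta}+\sum_R\Big(\frac RW\Big)^\beta\frac{L_R}L\,\cE(R,L_R)\\
&\ll m(WL)^{-\beta}+mL^{-1}W^{2\alpha\omega/\beta}.
\end{aligned}
\end{equation}
Note that $\alpha/\beta<\beta/2\alpha$. For $W\le L^{\alpha/\beta}$, the right side of \eqref{step1} is $O(mL^{q\omega}\cB(W,L))$, as required.

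\emph{Step 2: large $W$.} Suppose that $W>L^{\alpha/\beta}$. In \eqref{Psi} take $k(\tau)=L^{1/2}k_0(L\tau)$, and take $f,b,k_0$ to be fixed nonnegative bumps equal to $1$ on a large neighborhood of $0$. Consider the $\Gamma$-invariant set
\[
\cU=\{h\in G:\ ha_{1/WL}\,B(0,K_1)\text{ meets }\Lambda\}.
\]
Let $h=n_x\bar n_wa_y$ with $|w|\ll W$ and $|y|\asymp1$. Then $ha_{1/WL}$ maps $u$ to $x+u'/(1+wu')$, where $u'=yu/WL$. As $L$ is large, the image of $B(0,K_1)$ lies between two discs about $x$ of radius $\asymp K_1/WL$. So for a suitable constant $K_1$,
\begin{equation}\label{U}
x\in\Lambda(K/WL)\ \Longrightarrow\ h\in\cU\ \Longrightarrow\ x\in\Lambda(O(1/WL)).
\end{equation}
Unfolding gives $\|\one_\cU\Psi\|^2=\sum_\gamma\int_\cU\Phi(h)\Phi(\gamma h)\,dh$. Suppose that $|c|\le KW$, $x\in S_\gamma(L,\frac1{WL})$, $|w|\le W$ and $|\tau|\le1/L$. Then $h\in\cU$, and by \eqref{action} both factors equal $L^{1/2}/W$. Hence
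\[
\cE(W,L)\ll\|\one_\cU\Psi\|^2 .
\]
Put $L'=L^{1-\ep}$, $k^{\rm lo}=k*\psi_{L'}$ and $k^{\rm hi}=k-k^{\rm lo}$. Accordingly write $\Psi=\Psi^{\rm lo}+\Psi^{\rm hi}$.

The function $k^{\rm lo}$ is $O(L'L^{-1/2})$ and is supported in $|\tau|\ll1/L'$. Unfold again, and use \eqref{U} and Lemma \ref{thin}(i). This gives
\[
\|\one_\cU\Psi^{\rm lo}\|^2\ll\frac{L'}L\sum_{|c|\ll W}\big|S_\gamma\big(L',\tfrac1{WL}\big)\big|\ll\Big(\frac{L'}L\Big)^{1+\beta}\cE(W,L').
\]
Since $(L'/L)^{1+\beta}\cB(W,L')\le\cB(W,L)$, this is $O(mL^{(1-\ep)\omega}\cB(W,L))$.

For the high part put $Y=(L')^{\alpha/\beta}\le W$, and let $\chi$ be a cutoff at scale $1/YL'$. By \eqref{U} and the invariance of $\cU$, replacing $f$ by $f\chi$ does not change $\one_\cU\Psi^{\rm hi}$. After this replacement we discard $\one_\cU$. The function $L^{-\ep/2}k^{\rm hi}$ satisfies the hypotheses of Lemma \ref{osc} with $L'$ in place of $L$. Taking $M$ large in terms of $\ep$, we get
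\[
\|\one_\cU\Psi^{\rm hi}\|^2\ll L^\ep\,\cE\big(Y(L')^\ep,(L')^{1-\ep}\big)+mL^{-2}W^{2\alpha}.
\]
The last term is $O(m\cB(W,L))$. The first term lies in the range of Step 1. As $(YL')^{-\beta}=1/L'$, the bound \eqref{step1} shows that it is $O(mL^{-1+q\omega+O(\ep)})$. This proves \eqref{better}.
\end{proof}

For $Y=L^{\alpha/\beta}$ we have $\cB(YL^\ep,L^{1-\ep})\ll L^{-1+O(\ep)}$. So under the hypotheses of Lemma \ref{osc}, with this value of $Y$,
\begin{equation}\label{key}
\|\Psi\|^2\ll m\big(L^{-1+O(\ep)}+L^{-\ep M}W^{2\alpha}\big).
\end{equation}

\section{Equidistribution of expanding horospheres}\label{equi}
In this section we prove Theorem \ref{main}. Sums run over $\gamma\in g_1^{-1}\Gamma g_2$, and $\mathfrak m=\sqrt{m(g_1)m(g_2)}$. Take $M=\lceil10/\ep^2\rceil$. Choose $b$ with integral $1$ and with vanishing moments of orders $1,\dots,M$.

\subsection{An inner product}
Let $\Psi_1$ be given by \eqref{Psi} with the data $(g_1,f_1,k_1)$ and with $\phi$ replaced by $0$. Let $\Psi_2$ be given by the data $(g_2,f_2,k_2)$ and $\phi$. Both use the same $b$ and $W$, and all the functions are supported in fixed bounded sets.

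\begin{lem}\label{pairing}
If $W^2/T$ is small enough, then
\[
\int_{\Gamma\bs G}\Psi_1(h)\Psi_2(hJ_T)\,dh=W^2\sum_\gamma|c|^{-4}\iint b(w)b(w')F_\gamma(Ww,Ww')\,dw\,dw'.
\]
The sum is over $\gamma$ with $|c|^2\asymp T$ and $|\gamma^\pm|\ll1$, and
\begin{gather*}
F_\gamma(w,w')=|2\rho-1|^{-2}f_1(x)f_2(x')\,(k_1*k_2)\Big(\log\frac T{|c\rho|^2}+\phi(x')\Big),\\
\rho=\frac{1+\sqrt{1-4ww'/c^2}}2,\qquad x=\gamma^+-\frac{w'}{c^2\rho},\qquad x'=\gamma^--\frac w{c^2\rho}.
\end{gather*}
\end{lem}
\begin{proof}
The left side unfolds to $\sum_\gamma\int_G\Phi_1(h)\Phi_2(\gamma^{-1}hJ_T)\,dh$. Write $h=n_x\bar n_wa_y$ and $\gamma^{-1}hJ_T=n_{x'}\bar n_{w'}a_{y'}$, and put $\mu=(T/yy')^{1/2}$. Then
\[
\gamma=n_x\mat{w'/\mu&-1/\mu\\ \mu+ww'/\mu&-w/\mu}n_{-x'}.
\]
On the support of the integrand, $|\mu|^2\asymp T$ and $|ww'|\ll W^2$. So $\rho=\mu/c$ is the root near $1$ of $\rho(1-\rho)=ww'/c^2$, and the formulas for $x$ and $x'$ follow. For fixed $w$ we have $\partial x/\partial w'=-c^{-2}(2\rho-1)^{-1}$, so $dx=|c|^{-4}|2\rho-1|^{-2}dw'$. Finally $\log|y|+\log|y'|=\log(T/|c\rho|^2)$, so integration over $y$ produces the convolution.
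\end{proof}

\subsection{Smooth weights}
Put $\tau_\gamma=\log(T/|c|^2)+\phi(\gamma^-)$.

\begin{prop}\label{smooth}
Let $f_1,f_2$ be tame and supported in $B(0,K)$. For $T\gg1$,
\[
\sum_{0\le\tau_\gamma<1}f_1(\gamma^+)f_2(\gamma^-)=(1-e^{-\delta})c_\Gamma T^\delta\nu^{g_1}(f_1)\,\nu^{g_2}(f_2e^{\delta\phi})+O(\mathfrak mT^{1+\ep}).
\]
\end{prop}
\begin{proof}
By Lemma \ref{trivial} we may assume that $T$ is large, and by linearity that $f_1,f_2\ge0$. Define
\[
\Sigma(k)=\sum_\gamma\big(T/|c|^2\big)^2f_1(\gamma^+)f_2(\gamma^-)\,k(\tau_\gamma).
\]
Let $k$ be smooth and supported in $[-2,2]$, with $\|k'\|_{L^1}\ll1$ and $k^{(j)}\ll T^{j\alpha}$. We claim that
\begin{equation}\label{claim}
\Sigma(k)=\delta c_\Gamma T^\delta\nu^{g_1}(f_1)\,\nu^{g_2}(f_2e^{-\beta\phi})\int k(\tau)e^{\beta\tau}d\tau+O(\mathfrak mT^{1+O(\ep)}).
\end{equation}
The function $e^{-2\tau}\one_{[0,1)}(\tau)$ lies between two such $k$ whose difference has integral $O(T^{-\alpha})$. Applying \eqref{claim} to them, with $f_2e^{2\phi}$ in place of $f_2$, proves the proposition, since $T^{\delta-\alpha}=T$ and $\ep$ is arbitrary.

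To prove \eqref{claim} we decompose $k$. The moments of $\psi_2-\psi_1$ of orders $0,\dots,2M$ vanish, so it equals $u^{(2M+1)}$ for some $u\in C_c^\infty(\RR)$. Put $U=u^{(M)}$ and $V=(\psi_2+\psi_1)^{(M)}$. Put $U_L(\tau)=L^{1/2}U(L\tau)$, and define $V_L$ likewise. These functions satisfy the hypotheses on $k$ in Lemma \ref{osc}, and
\[
\psi_{2L}*\psi_{2L}-\psi_L*\psi_L=(U_L*V_L)'.
\]
Let $L_0\asymp T^\ep$ and $L_1\asymp T^{\alpha+\ep}$ be dyadic. Telescoping gives
\[
k=k*\psi_{L_0}*\psi_{L_0}+\sum_{L_0\le L<L_1}k'*U_L*V_L+O(T^{-\ep M}).
\]
The last term has bounded support, so it is negligible by Lemma \ref{trivial}.

\emph{The low frequencies.} Apply Lemma \ref{pairing} with $W=1$, $k_1=k*\psi_{L_0}$ and $k_2=\psi_{L_0}$. Here $F_\gamma(w,w')=F_\gamma(0,0)+O(L_0/T)$, so
\[
\Sigma(k_1*k_2)=T^2\int\Psi_1(h)\Psi_2(hJ_T)\,dh+O(\mathfrak mL_0T^{\delta-1}).
\]
The functions $\Phi_i$ are supported in a fixed compact set, so unfolding gives $\mathcal S(\Psi_i)\ll m(g_i)^{1/2}L_0^{O(1)}$. By \eqref{BR},
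\[
m^{\rm BR}(\Psi_1)\,m^{\rm BR}(\Psi_2)=\nu^{g_1}(f_1)\,\nu^{g_2}(f_2e^{-\beta\phi})\int(k_1*k_2)(\tau)e^{\beta\tau}d\tau .
\]
The last integral is $\int ke^{\beta\tau}d\tau+O(L_0^{-M})$. By Theorem \ref{mixing}, $\Sigma(k_1*k_2)$ equals the right side of \eqref{claim}.

\emph{The high frequencies.} We have $\|k'\|_{L^1}\ll1$, and a bounded translation in $\tau$ amounts to multiplying $T$ by a bounded factor. So it remains to show that
\begin{equation}\label{high}
\Sigma(U_L*V_L)\ll\mathfrak mT^{1+O(\ep)}\qquad(T^\ep\ll L\ll T^{\alpha+\ep}).
\end{equation}
Put $Y=L^{\alpha/\beta}$ and $W=(T/L^{1+\ep})^{1/2}$. Then $Y\le W$, because $1+2\alpha/\beta=\delta/\beta$ and $\alpha\delta<\beta$. Multiply each $f_i$ by a cutoff for $\Lambda^{g_i}$ at scale $1/YL$. By Lemma \ref{trivial}, this does not change $\Sigma(U_L*V_L)$.

Now apply Lemma \ref{pairing} with $k_1=U_L$ and $k_2=V_L$. The functions $f_i$ vary at scale $1/YL$, and $k_1*k_2=(U*V)(L\,\cdot)$ varies at scale $1/L$. Moreover
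\[
YL\cdot W/T\le L\cdot W^2/T=L^{-\ep}.
\]
So the derivatives of order $j$ of $(w,w')\mapsto F_\gamma(Ww,Ww')$ are $O(L^{-\ep j/2})$. By the vanishing moments of $b$, the double integral in the lemma equals $F_\gamma(0,0)+O(L^{-\ep M/2})$, and this error is $O(T^{-5})$. Cauchy--Schwarz and \eqref{key} give
\[
|\Sigma(U_L*V_L)|\ll\frac{T^2}{W^2}\|\Psi_1\|\,\|\Psi_2\|+\mathfrak m\ll TL^{1+\ep}\cdot\mathfrak mL^{-1+O(\ep)}.
\]
This proves \eqref{high}.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{main}}
It suffices to prove Proposition \ref{smooth} with $f_i=\one_{E_i}$ and $T\ge1$. Indeed, we can then sum over $T,T/e,T/e^2,\dots$, and bound the terms with $|c|\asymp1$ by Lemma \ref{trivial}.

Fix a smooth partition of unity $\sum_{z\in\ZZ[i]}\eta(x-z)=1$, where $\eta\ge0$ has compact support. Let $e_j$ be the sum of those functions $\eta(2^j(x-z))$, $z\in2^{-j}\ZZ[i]$, that are supported in $E_1$. Put $e_{-1}=0$ and $d_j=e_j-e_{j-1}$. Both $d_j$ and $\one_{E_1}-e_j$ are supported within $O(2^{-j})$ of $\partial E_1$. Let $Z_j$ be the set of $z\in2^{-j}\ZZ[i]$ within $O(2^{-j})$ of $\partial E_1$. Then $d_j$ is a sum of pieces indexed by $z\in Z_j$, each of which is tame in the frame $(g_1)_{z,2^{-j}}$. Lemma \ref{cover}(iii) gives
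\begin{equation}\label{cells}
\sum_{z\in Z_j}m\big((g_1)_{z,2^{-j}}\big)^{1/2}\ll m(g_1)^{1/2}(j+1)2^j .
\end{equation}
Define $e_j',d_j',Z_j'$ in the same way for $E_2$. Choose $j_0\ge0$ with $2^{j_0}\asymp T$. Then
\[
\one_{E_1}\otimes\one_{E_2}=\sum_{i+j\le j_0}d_i\otimes d_j'+\sum_{i\le j_0}d_i\otimes(\one_{E_2}-e'_{j_0-i})+(\one_{E_1}-e_{j_0})\otimes\one_{E_2}.
\]
All scales that occur are $\gg1/T$. By Lemma \ref{trivial}, a piece at scale $2^{-j}$ contributes to neither side of the formula unless it is within $O(2^{-j})$ of the limit set. In that case its magnified frame is admissible.

To each pair of pieces of $d_i\otimes d_j'$ we apply Proposition \ref{smooth} in the magnified frames. By \eqref{zoom}, $T$ is replaced by $2^{-i-j}T$. By \eqref{cells}, the total error is
\[
\ll\mathfrak m\sum_{i+j\le j_0}(i+1)(j+1)2^{i+j}(2^{-i-j}T)^{1+\ep}\ll\mathfrak mT^{1+\ep}.
\]
The remaining terms are supported on products of discs of radii $O(2^{-i})$ and $O(2^{-j})$, centered in $Z_i\times Z'_j$, with $i+j=j_0$. In the magnified frames, $T$ is then $\asymp1$. So Lemmas \ref{trivial} and \ref{cover}(i), with \eqref{cells}, bound their total contribution to either side by $O(\mathfrak mT(j_0+1)^3)$. This proves Theorem \ref{main}.\qed

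\section{Pair correlation and nearest neighbor spacing}\label{pairnear}
We return to the notation of Section \ref{setup}, with $T=e^t$. Let $\lambda$ be the probability measure on $\cF\times(0,1)$ proportional to $\kappa_0(z)^{-\delta}\,d\nu_0(z)\,d(s^\delta)$. We shall see that the limits in \cite{Zh} are
\begin{align*}
P(\xi)&=\sum_{C\in\cP_0\setminus\{\hR\}}\lambda\{(z,s):\ \rho_C\ge1,\ \ell_C/\xi<s<1/\rho_C\},\\
Q(\xi)&=\lambda\{(z,s):\ \rho_C>0\text{ and }\ell_C/\xi<s<1/\rho_C\text{ for some }C\in\cP_0\setminus\{\hR\}\}.
\end{align*}

\subsection{Counting circles}
Apply Theorem \ref{main} with $g_1$ the identity, and sum over the cosets in $\cG$. For $K$-regular $E'\subset\cF$, and for $\varphi:E'\to(0,1]$ such that $\log\varphi$ has a tame extension, we obtain
\begin{multline}\label{window}
\#\{\gamma\in\cG:\ \gamma^+\in E,\ \gamma^-\in E',\ s_\gamma<\varphi(\gamma^-)\}\\
=v(E)T^\delta\lambda\{z\in E',\ s<\varphi(z)\}+O(T^{1+\ep}).
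\end{multline}
For the moment, $v$ denotes the resulting constant multiple of $\nu^{g_1}$.

The condition $\gamma^+\in E$ is equivalent to the center of $\gamma\hR$ lying in $E$, unless the closed disc bounded by $\gamma\hR$ meets $\partial E$. These discs have disjoint interiors, so $O(1/r)$ of those with radius $\asymp r$ meet $\partial E$. Thus there are $O(T)$ exceptions in $\cP_t$. Taking $E'=\cF$ and $\varphi=1$ proves Theorem \ref{countthm}, and shows that $v$ is the measure of Oh and Shah.

We record a consequence of Lemma \ref{cover}(ii). The centers of circles of radius $\asymp r$ are $\gg r$ apart and lie within $O(r)$ of the limit set. So a disc of radius $R$, where $r\ll R\ll1$, contains $O((R/r)^\delta)$ of them, in $\cP$ or in $\cP_0$. In particular,
\begin{equation}\label{local}
\#(\cC_t\cap B(z,R))\ll(RT)^\delta\qquad(1/T\le R\ll1).
\end{equation}

\subsection{Pair correlation}
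Let $\Pi=N(E,t)P_{E,t}(\xi)$ be the number of unordered pairs. We show that, for $1\le\xi\le T$,
\begin{equation}\label{pairs}
\Pi=v(E)P(\xi)T^\delta+O\big(\xi^{2\delta}(T/\xi)^{1+\ep}\big).
\end{equation}
Write each pair as $(\gamma\hR,\gamma C)$, with the larger circle first and $\gamma^-\in\cF$. Then $\rho_C\ge1$ and \eqref{neighbor} holds. Pairs of equal circles are counted twice. This is harmless, because the computation below gives the same main term with the condition $\rho_C>1$.

We replace the condition that both centers lie in $E$ by $\gamma^+\in E$. This affects only pairs within $O(\xi/T)$ of $\partial E$, and by \eqref{local} there are $O(\xi^{2\delta}T/\xi)$ of those. The exceptional circles of Section \ref{setup} account for $O(\xi^\delta)$ pairs.

For a given $C$, the point $\gamma^-$ must lie in
\[
E_C=\{z\in\cF:\ \rho_C\ge1,\ \rho_C\ell_C<\xi\}.
\]
Since $\rho_C\ell_C$ increases with $\rho_C$, this set is cut out of $\cF$ by two circles. It is empty for $C=\hR+i$. So let $C$ have center $p$ and radius $r\le1/2$. Split $E_C$ into pieces $D/2<|z-p|\le D$, with $D$ dyadic. On such a piece, $\kappa_C\ge\sqrt3$ gives $|z-p|\ge\max(2r,\sqrt r)$. Also $I_C\le1/r$, and $I_C\gg1/r$ if $|z-p|\le1/2$. It follows that
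\[
\rho_C\asymp D^2/r,\qquad \rho_C+I_C\asymp(1+D^2)/r,\qquad \ell_C\asymp(1+D)/D .
\]
Hence the piece is empty unless
\begin{equation}\label{range}
\sqrt r\le D\qquad\text{and}\qquad D(1+D)\ll\xi r .
\end{equation}
Put $D_*=\min(D,1)$. Within $D_*/10$ of the piece, the derivatives of order $j\ge1$ of $\log\kappa_0$, $\log\rho_C$ and $\log\ell_C$ are $O(D_*^{-j})$. So after magnification by $1/D_*$, each of the two bounds on $|c|^2$ in \eqref{neighbor} is a constant times $e^\phi$ with $\phi$ tame.

Suppose first that $D\le1$. For each coset $\Gamma g\subset\cG$, we apply Theorem \ref{main} with $g_2=g_{p,D}$. This frame is admissible, and in it the piece is $O(1)$-regular. By \eqref{zoom}, the two bounds on $|c|^2$ become $\asymp T/\xi\ge1$ and $\asymp Tr/D$. The error is therefore $O(m(g_{p,D})^{1/2}(Tr/D)^{1+\ep})$.

A square of side $D$ contains $O((D/r)^\delta)$ centers $p$ of circles with radius $\asymp r$. So by parts (ii) and (iii) of Lemma \ref{cover}, the sum of $m(g_{p,D})^{1/2}$ over these circles is $O(r^{-\delta})$. By \eqref{range}, $r\gg\xi^{-2}$. Summing over dyadic $r$ and $D$, the total error is
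\[
\ll\sum_{r\gg\xi^{-2}}\ \sum_{D\gg\sqrt r}r^{-\delta}(Tr/D)^{1+\ep}\ll\sum_{r\gg\xi^{-2}}r^{-\delta}(T\sqrt r)^{1+\ep}\ll\xi^{2\delta}(T/\xi)^{1+\ep}.
\]

If $D>1$, we use the frame $g$ itself. The bounds on $|c|^2$ are $\asymp T/\xi$ and $\asymp Tr/D^2$. By periodicity, there are $O(Dr^{-\delta})$ relevant circles of radius $\asymp r$. The total error is
\[
\ll\sum_{D>1}\ \sum_{r\gg D^2/\xi}Dr^{-\delta}(Tr/D^2)^{1+\ep}\ll\xi^\delta(T/\xi)^{1+\ep}.
\]
The main terms add up to $v(E)P(\xi)T^\delta$, which proves \eqref{pairs}.

By \eqref{local}, $P(\xi)\ll\xi^\delta$. Dividing \eqref{pairs} by the formula of Theorem \ref{countthm} gives the estimate in Theorem \ref{pairthm}.

For the asymptotics of $P$, fix $0<u\le1$ and take $E=B(0,2)$ and $\xi=uT$. The counting measure on $\cC_t$, divided by $T^\delta$, converges weakly to $v$, and circles are $v$-null. Hence
\[
\xi^{-\delta}P_{E,t}(\xi)\longrightarrow H(u)=\frac{(v\times v)\{|x-y|<u\}}{2v(\CC)u^\delta}.
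\]
Since $\Lambda$ is a union of $O(u^{-\delta})$ sets of diameter less than $u$, Cauchy--Schwarz gives $H(u)\gg1$. The estimate just proved shows that
\[
\limsup_{\xi\to\infty}|\xi^{-\delta}P(\xi)-H(u)|\ll u^{\alpha-\ep}.
\]
Letting $u\to0$, we see that $\xi^{-\delta}P(\xi)$ has a positive limit. This completes the proof of Theorem \ref{pairthm}.\qed

\subsection{Nearest neighbor spacing}
Both $Q_{E,t}$ and $Q$ vanish for $\xi\le2$. Let $1\le\xi\le\xi_1$, and allow constants to depend on $\xi_1$. If \eqref{neighbor} holds with $s_\gamma<1$, then $\ell_C<\xi_1$ and $\rho_C\ell_C<\xi_1$. Hence $\xi_1^{-1}<\rho_C<\xi_1$ and $I_C<\xi_1^2$. For a circle with center $p$ and radius $r$, this gives $|z-p|^2\ll r$ and $\Im p\ll r$ for some $z\in\cF$. So $r\gg1$ and $|p|\ll1$, and only a finite set $\mathcal Q$ of circles $C$ is relevant.

Partition $\cF$ according to which $C\in\mathcal Q$ satisfy $\xi_1^{-1}<\rho_C<\xi_1$, and according to the order relations among the numbers $1$, $1/\rho_C$ and $\ell_C/\xi$ for those $C$. There are $O(1)$ parts. Their boundaries lie on algebraic curves of bounded degree, so they are $O(1)$-regular, uniformly in $\xi$. On each part, the set of $s<1$ that satisfy \eqref{neighbor} for some $C$ is a disjoint union of intervals. The endpoints are among the listed functions, whose logarithms have tame extensions from that part. So \eqref{window} and Theorem \ref{countthm} give the estimate in Theorem \ref{nearthm}.

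It remains to prove that $Q$ is $C^1$. We have $Q(\xi)=\int Q_z(\xi)\,d\lambda$, where $Q_z(\xi)$ is the $d(s^\delta)$-measure of the union of intervals over $z$. For $\nu_0$-almost every $z$, all $\rho_C(z)$ are positive. The points $1/\rho_C$, $C\in\mathcal Q$, then cut $(0,1)$ into intervals $(s_i,s_{i+1})$. On each of them, let $\ell_i$ be the least $\ell_C$ with $C\in\mathcal Q$ and $s\rho_C<1$, or $\infty$ if there is none. Then
\[
Q_z(\xi)=\sum_i\big(s_{i+1}^\delta-\max(s_i,\ell_i/\xi)^\delta\big)_+ .
\]
This function is Lipschitz on $[1,\xi_1]$, uniformly in $z$. It is $C^1$ away from the points $\xi=\ell_C$ and $\xi=\ell_C\rho_{C'}$, with $C,C'\in\mathcal Q$. For fixed $\xi$, these two conditions on $z$ imply, respectively,
\begin{gather*}
\kappa_C^2+2I_C\kappa_0\kappa_C+\kappa_0^2=\xi^2\kappa_C^2,\\
\kappa_{C'}^2(\kappa_C^2+2I_C\kappa_0\kappa_C+\kappa_0^2)=\xi^2\kappa_0^2\kappa_C^2 .
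\end{gather*}
The first equation fails at a generic point of $C$, and the second fails at a generic point of $\RR$. So both define algebraic curves, which are $\nu_0$-null. Thus, for each $\xi$, almost every $Q_z$ is $C^1$ near $\xi$. By dominated convergence, $Q$ is differentiable and $Q'$ is continuous. This proves Theorem \ref{nearthm}.\qed

\subsection{Optimality}
We test the estimates on the annulus $E_h=\{1-h<|z|<1\}$, with $h$ small. We claim that
\begin{equation}\label{layer}
v(E_h)\gg h^\alpha,\qquad\text{and}\qquad N(E_h,t)\gg h^\alpha T^\delta\quad\text{if $hT$ is large.}
\end{equation}
Choose $g\in\cG$ taking $\hR$ to the bounding circle. Choose a closed disc $X$ in the interior of $\cF$, centered on $\Lambda_0$. There are $\gg1/h$ elements $\gamma\in PSL(2,\ZZ)$ with $c^2+d^2\asymp1/h$ and $\gamma X$ in a fixed bounded set. If the constant in the first condition is large, the discs $g\gamma X$ lie in $E_h$. They are disjoint, and $|(g\gamma)'|\asymp h$ on $X$. So each has $v$-measure $\gg h^\delta$. By Theorem \ref{countthm}, transported by a fixed M\"obius map, $X$ contains $\gg R^\delta$ circles of radius greater than $1/R$ when $R$ is large. So each $g\gamma X$ contains $\gg(hT)^\delta$ circles of $\cP_t$. This proves \eqref{layer}.

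Fix a disc $E'=B(0,r_0)$ with $r_0<1$ and $v(E')>0$. Consider the three quantities
\[
N(E,t)\big(P_{E,t}(\xi)-P(\xi)\big),\quad N(E,t)\big(Q_{E,t}(\xi)-Q(\xi)\big),\quad N(E,t)-v(E)T^\delta .
\]
Each is additive on the union $E'\cup E_h$ when $h$ and $\xi/T$ are small. So if one of them is large for $E_h$, it is at least half as large for $E'$ or for $E'\cup E_h$. These two sets are uniformly regular, have $v$-measure at least $v(E')$, and contain $O(T^\delta)$ centers. It therefore suffices to bound the three quantities from below for $E_h$.

For the third quantity, take $h=1/T$. Then $N(E_h,t)=0$, while $v(E_h)T^\delta\gg T$.

For the first two, take $h=\xi/(K_0T)$, where $K_0$ is a large constant. Take $\xi_0$ large in terms of $K_0$, so that \eqref{layer} applies. The part of $E_h$ within $\xi/T$ of a point is covered by $O(K_0)$ discs of radius $h$. By \eqref{local}, $P_{E_h,t}(\xi)\ll K_0^{1-\delta}\xi^\delta$. This is less than $P(\xi)/2$ for large $K_0$, since $P(\xi)\sim c_\infty\xi^\delta$. By \eqref{layer}, the first quantity has absolute value $\gg\xi^\delta(\xi/T)^\alpha T^\delta$.

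Finally, a circle centered in $E_h$ has radius $r<h$. It is inscribed between three circles, and by Descartes' formula the smallest of these has radius between $r$ and $(3+2\sqrt3)r$. So its center is within $8h<\xi/T$ of another point of $\cC_t$, and $Q_{E_h,t}(\xi)=1$. On the other hand, $Q(\xi)\le1-\xi^{-\delta}$, because \eqref{neighbor} forces $s>1/\xi$. So the second quantity is $\gg_\xi T$. This proves Theorem \ref{optthm}.\qed

\begin{thebibliography}{99}
\bibitem{Bo} B. H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993).
\bibitem{CJKMZ} W. Chen, M. Jiao, C. Kessler, A. Malik and X. Zhang, \emph{Spatial statistics of Apollonian gaskets}, arXiv:1705.06212.
\bibitem{Do} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998).
\bibitem{DZ} S. Dyatlov and J. Zahl, \emph{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. 26 (2016).
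\bibitem{Ed} S. C. Edwards, \emph{Counting circles in Kleinian circle packings}, arXiv:2611.16328.
\bibitem{EO} S. Edwards and H. Oh, \emph{Spectral gap and exponential mixing on geometrically finite hyperbolic manifolds}, Duke Math. J. 170 (2021); arXiv:2001.03377.
\bibitem{GLMWY} R. Graham, J. Lagarias, C. Mallows, A. Wilks and C. Yan, \emph{Apollonian circle packings: geometry and group theory I. The Apollonian group}, Discrete Comput. Geom. 34 (2005).
\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. 29 (2019).
\bibitem{KKL} D. Kelmer, A. Kontorovich and C. Lutsko, \emph{Sarnak's spectral gap question}, arXiv:2210.13969.
\bibitem{KL} A. Kontorovich and C. Lutsko, \emph{Effective counting in sphere packings}, arXiv:2205.13004.
\bibitem{KO} A. Kontorovich and H. Oh, \emph{Apollonian circle packings and closed horospheres on hyperbolic 3-manifolds}, J. Amer. Math. Soc. 24 (2011).
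\bibitem{LO} M. Lee and H. Oh, \emph{Effective circle count for Apollonian packings and closed horospheres}, arXiv:1202.1067.
\bibitem{Lu} C. Lutsko, \emph{Directions in orbits of geometrically finite hyperbolic subgroups}, arXiv:1811.11054.
\bibitem{Mc} C. McMullen, \emph{Hausdorff dimension and conformal dynamics III: Computation of dimension}, Amer. J. Math. 120 (1998).
\bibitem{OS} H. Oh and N. Shah, \emph{The asymptotic distribution of circles in the orbits of Kleinian groups}, Invent. Math. 187 (2012).
\bibitem{Pa} W. Pan, \emph{Effective equidistribution of circles in the limit sets of Kleinian groups}, arXiv:1602.00318.
\bibitem{RS} M. Risager and A. S\"odergren, \emph{Angles in hyperbolic lattices: the pair correlation density}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{SV} B. Stratmann and S. Velani, \emph{The Patterson measure for geometrically finite groups with parabolic elements, new and old}, Proc. London Math. Soc. 71 (1995).
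\bibitem{Su} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984).
\bibitem{Vi} I. Vinogradov, \emph{Effective bisector estimate with application to Apollonian circle packings}, arXiv:1204.5498.
\bibitem{Wo} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. 159 (1993).
\bibitem{Zh} X. Zhang, \emph{Statistical regularity of Apollonian gaskets}, arXiv:1709.00676.
\end{thebibliography}
\end{document}
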